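\documentclass{amsart}

\usepackage{amsmath,amssymb,url,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\gal}{\mathfrak{g}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
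\title{Torsion Points on CM Elliptic Curves and the Norm Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Torsion Degree Theorem of Bourdon and Clark. For every imaginary quadratic order $\OO$ and every $N$, that theorem finds the least degree over the ring class field in which an $\OO$-CM elliptic curve has a point of order $N$, and shows that it divides all other such degrees. We read off the size of the Cartan orbit of a torsion point from the norm of the point, and obtain the answer as a single formula. The required statement on Galois representations is proved directly, by reduction modulo one prime. The same norm identity also proves their Isogeny Torsion Theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\noindent
Let $\OO$ be an order in an imaginary quadratic field $K$. An elliptic curve $E$ over a number field is an \textbf{$\OO$-CM elliptic curve} if its geometric endomorphism ring is isomorphic to $\OO$. For such a curve $K(j(E))$ is the ring class field $K(\ff)$, where $\ff = [\OO_K:\OO]$ \cite[Thm. 11.1]{Cox89}.

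How large must an extension of $K(\ff)$ be before some $\OO$-CM elliptic curve acquires a point of order $N$? Bounds and special cases were obtained by Silverberg \cite{Silverberg88}, Parish \cite{Parish89}, Prasad-Yogananda \cite{PY01} and Clark-Cook-Stankewicz \cite{CCS13}. Bourdon and Clark gave the complete answer in \cite{BC20}, and a second approach, through isogeny volcanoes, was developed by Clark \cite{Clark22} and Clark-Saia \cite{CS22}. The purpose of this paper is to give a simpler proof.

The following notation is in force throughout. The discriminant of $\OO$ is $\Delta = \ff^2 \Delta_K$, we put $w = \# \OO^{\times}$, and $\Nm$ is the norm from $K$ to $\Q$. The letter $N$ denotes a positive integer, $\ell$ a prime number, and $\gal_F$ the absolute Galois group of a number field $F$. The \textbf{mod $N$ Cartan subgroup} is $C_N(\OO) = (\OO/N\OO)^{\times}$.

\subsection{The Torsion Degree Theorem}
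For $m \in \Z^+$, put
\[ \psi_{\Delta}(m) = m \prod_{\ell \mid m} \left( 1 - \leg{\Delta}{\ell} \frac{1}{\ell} \right). \]
Let $e_{\ell}$ be $\infty$, $1$ or $0$ according as $\ell$ is split, ramified or inert in $K$, and put
\[ A_{\ell} = 2 \ord_{\ell}(\ff) + e_{\ell}, \qquad N_0 = \prod_{\ell \mid N} \ell^{\max(0,\, \ord_{\ell}(N) - A_{\ell})}. \]
Finally, define
\[ \widetilde{T}(\OO,N) = \varphi(N) \psi_{\Delta}(N_0), \qquad T(\OO,N) = \frac{\widetilde{T}(\OO,N)}{\gcd(\widetilde{T}(\OO,N),w)}. \]

\begin{thm}[Torsion Degree Theorem, Bourdon-Clark]
\label{TDT}
Let $\OO$ be an order in $K$, and let $N \in \Z^+$. \\
a) If an $\OO$-CM elliptic curve over a number field $F \supset K$ has an $F$-rational point of order $N$, then $T(\OO,N)$ divides $[F:K(\ff)]$. \\
b) Such a curve exists over some extension $F/K(\ff)$ of degree $T(\OO,N)$. \\
c) If $N \geq 3$ and $(\Delta,N) \neq (-3,3)$, then $T(\OO,N) = \widetilde{T}(\OO,N)/w$.
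\end{thm}
\noindent
The function $\widetilde{T}(\OO,N)$ is multiplicative in $N$. For $a \geq 1$ and $k = \ord_{\ell}(\ff)$, its definition reads
\[ \widetilde{T}(\OO,\ell^a) = \ell^{a-1}(\ell-1) \cdot \begin{cases}
1 & \ell \text{ split in } K, \\
\ell^{\max(0,\,a-2k-1)} & \ell \text{ ramified in } K, \\
\ell^{\max(0,\,a-2k)} & \ell \text{ inert in } K \text{ and } k \geq 1, \\
\ell^{a-1}(\ell+1) & \ell \text{ inert in } K \text{ and } k = 0.
\end{cases} \]
These are the values listed in \cite[Lemma 7.1, Thm. 7.2]{BC20}. Thus Theorem \ref{TDT} is the whole of \cite[Thms. 1.2 and 7.2]{BC20}, including the case $N = 2$ of \cite[Remark 7.3]{BC20}.

The proof rests on one observation. Suppose $\alpha \in \OO$ has additive order $N$ modulo $N\OO$. An element of $C_N(\OO)$ preserves the cyclic group generated by $\alpha$ exactly when it is a scalar modulo $N/\gcd(N,\Nm \alpha)$. This gives the size of every Cartan orbit, and the smallest orbit is found by making $\Nm \alpha$ as divisible as possible.

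\subsection{The Isogeny Torsion Theorem}
The same identity proves the other main result of Bourdon and Clark. They state it in \cite[Thm. 1.3]{BC20} for the canonical isogeny to a curve whose conductor divides $\ff$. The argument here applies to any isogeny to such a curve.

\begin{thm}[Isogeny Torsion Theorem]
\label{ITT}
Let $\OO \subset \OO'$ be orders in $K$, and let $F \supset K$ be a number field. If an $\OO$-CM elliptic curve $E_{/F}$ is $F$-isogenous to an $\OO'$-CM elliptic curve $E'_{/F}$, then
\[ \# E(F)[\tors] \mid \# E'(F)[\tors]. \]
\end{thm}

\subsection{The Reduced Galois Representation}
If $E_{/F}$ is an $\OO$-CM elliptic curve and $F \supset K$, then $\gal_F$ acts on $E[N]$ through a character $\rho_N \colon \gal_F \ra C_N(\OO)$. Following \cite{BC20}, we write $\overline{C_N(\OO)}$ for the quotient of $C_N(\OO)$ by the image of $\OO^{\times}$, and call the induced map $\overline{\rho_N} \colon \gal_F \ra \overline{C_N(\OO)}$ the \textbf{reduced mod $N$ Galois representation}. Cartan orbits are tied to degrees of number fields by the following result; see \cite{Stevenhagen01} and \cite[Thm. 1.4]{BC20}.

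\begin{thm}[Stevenhagen]
\label{STEV}
Let $E_{/K(\ff)}$ be an $\OO$-CM elliptic curve. \\
a) The map $\overline{\rho_N} \colon \gal_{K(\ff)} \ra \overline{C_N(\OO)}$ is surjective. \\
b) The fixed field of its kernel is the $N$-ray class field of $\OO$.
\end{thm}
\noindent
This result carries a substantial part of the difficulty of Theorem \ref{TDT}, so we prove it too. Only part a) is needed, and it is established in \S 3. The proof of Theorem \ref{TDT} is complete at the end of \S 4. Theorems \ref{ITT} and \ref{STEV}b) are treated in \S 5.

\subsection{Relation to Earlier Work}
In \cite{BC20}, Theorem \ref{STEV} is deduced from the First Main Theorem of Complex Multiplication, the canonical isogeny to an $\OO_K$-CM curve, Parish's theorem on projective torsion fields and an id\`elic computation of a compositum of class fields. Stevenhagen's proof uses Shimura reciprocity. Related treatments appear in \cite{LR22} and \cite{CP22}.

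The orbits are then studied in \cite[\S 6.5, \S 7]{BC20} one prime power at a time. When $\ell \nmid \ff$, the annihilator ideals are listed. When $\ell \mid \ff$, a criterion for the existence of an orbit of size $\varphi(\ell^a)$ is combined with an analysis of how orbits grow under lifting, and the resulting congruences are solved separately for $\ell = 2$ and for odd $\ell$.

The volcano method of \cite{Clark22}, \cite{CS22} counts paths in isogeny graphs, as in work of Rosen-Shnidman \cite{RS17}. It yields much more, including residue fields over $\Q$. However, it treats $\Delta_K \in \{-3,-4\}$ separately, and the passage from $X_0(N)$ to $X_1(N)$ in \cite{Clark22} quotes Theorem \ref{STEV}.

Here the orbit analysis is replaced by Lemmas \ref{ORBIT} and \ref{NORM}, in which neither the prime $2$ nor the primes dividing $\ff$ need special treatment. The Galois theory is replaced by Proposition \ref{FROB}. The outside results used for Theorem \ref{TDT} are the textbook facts recalled in \S 2, of which the deepest is Dirichlet's theorem for $K$. The equality $K(\ff) = K(j(E))$ serves only to name the base field.

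Several ingredients are borrowed. The passage from degrees to Cartan orbits follows \cite[\S 7.1]{BC20}, and the numbers $A_{\ell}$ occur in \cite[\S 7.4]{BC20} as thresholds for $\Delta$ to be a square modulo $4\ell^a$. Proposition \ref{FROB} adapts Deuring's classical comparison of a prime element with Frobenius; see \cite[\S II.4, \S II.5]{SilvermanII} for maximal orders. It is short because only principal primes are needed. The condition $N \mid \Nm \alpha$ is familiar from the description of Heegner points by quadratic forms \cite{GKZ87}. The self-duality of quadratic orders, used in \S 5.1, was applied to points on elliptic curves by Lenstra \cite{Lenstra96}.

\section{Preliminaries}

\subsection{Quadratic Orders}
Write $\OO_K = \Z \oplus \Z \tau_K$ and put $\tau = \ff \tau_K$, so that $\OO = \Z \oplus \Z \tau$. Define $\lambda \colon K \ra \Q$ by $\lambda(x+y\tau) = y$ for $x,y \in \Q$; equivalently, $\lambda(z) = (z - \overline{z})/(\tau - \overline{\tau})$. For $\alpha = x + y\tau$ and $\beta = x' + y'\tau$, expanding $\overline{\alpha}\beta - \alpha \overline{\beta}$ gives
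\begin{equation}
\label{DET}
\det(\alpha,\beta) \coloneqq xy' - x'y = \lambda(\overline{\alpha} \beta).
\end{equation}

An element of $\OO$ is a unit modulo $N$ iff it is a unit modulo every prime $\ell \mid N$. Moreover $\OO/\ell\OO$ is isomorphic to $\F_{\ell} \times \F_{\ell}$, $\F_{\ell}[t]/(t^2)$ or $\F_{\ell^2}$ according as $\leg{\Delta}{\ell}$ is $1$, $0$ or $-1$. By the Chinese remainder theorem, it follows that $C_N(\OO) \ra C_m(\OO)$ is surjective for $m \mid N$, and that
\begin{equation}
\label{INDEX}
[C_m(\OO):(\Z/m\Z)^{\times}] = \psi_{\Delta}(m).
\end{equation}
It is clear from the definition that $m \mid m'$ implies $\psi_{\Delta}(m) \mid \psi_{\Delta}(m')$.

\begin{thm}[Dirichlet's theorem for $K$]
\label{DIRICHLET}
Let $n \in \Z^+$, and let $\alpha \in \OO_K$ be a unit modulo $n$. There are infinitely many prime numbers of the form $\Nm \pi$ with $\pi \in \alpha + n\OO_K$.
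\end{thm}
\begin{proof}
We may assume $\alpha \neq 0$. The prime ideals in the ray class of $\alpha \OO_K$ modulo $n$ have positive Dirichlet density \cite[Thm. VII.13.2]{Neukirch}, and each has a generator in $\alpha + n\OO_K$. The prime ideals of degree $2$ have density zero.
\end{proof}

\subsection{Torsion Modules and Twists}
Let $E$ be an $\OO$-CM elliptic curve over a number field $F \supset K$. We identify $\OO$ with $\End E$ so that $\alpha^* \omega = \alpha \omega$ for an invariant differential $\omega$. Then $\alpha$ has degree $\Nm \alpha$ and is defined over $F$, and isogenies commute with the resulting actions of $K$ on rational Tate modules \cite[\S II.1, Thm. II.2.2]{SilvermanII}.

Put $\OO_{\ell} = \OO \otimes \Z_{\ell}$ and $K_{\ell} = K \otimes \Q_{\ell}$. We have $E(\C) \cong \C/\Lambda$ for a proper fractional $\OO$-ideal $\Lambda$. Such an ideal is invertible \cite[Prop. 7.4]{Cox89}, so $\Lambda \otimes \Z_{\ell}$ is free of rank one over the semilocal ring $\OO_{\ell}$. Hence there are $\OO$-module isomorphisms
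\[ E[\ell^{\infty}] \cong K_{\ell}/\OO_{\ell}, \qquad E[N] \cong \OO/N\OO, \]
and $\gal_F$ acts on these modules through characters $\rho_{\ell^{\infty}} \colon \gal_F \ra \OO_{\ell}^{\times}$ and $\rho_N \colon \gal_F \ra C_N(\OO)$.

For each continuous character $\chi \colon \gal_F \ra \OO^{\times} = \Aut E$ there is a \textbf{twist} $E^{\chi}_{/F}$, with an isomorphism $\theta \colon E \ra E^{\chi}$ over $\overline{\Q}$ such that $\sigma(\theta P) = \theta(\chi(\sigma) \sigma P)$ for all $\sigma \in \gal_F$ and $P \in E(\overline{\Q})$ \cite[\S X.2, \S X.5]{SilvermanI}.

\subsection{Good Reduction}
Let $E \colon y^2 = x^3 + a_4 x + a_6$ be an elliptic curve over a number field $L$. Let $\PP$ be a prime of $L$, of residue characteristic $p > 3$, at which $a_4$ and $a_6$ are integral and the discriminant is a unit. Denoting reduction modulo $\PP$ by a tilde, we have the following standard facts.
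\begin{itemize}
\item[(R1)] Reduction of endomorphisms is an injective, degree preserving ring homomorphism \cite[Prop. II.4.4]{SilvermanII}. It is compatible with reduction of points and of $\omega = dx/y$.
\item[(R2)] If $p \nmid N$, then reduction is injective on $E(L)[N]$ \cite[Prop. VII.3.1]{SilvermanI}.
\item[(R3)] A nonzero endomorphism of $\widetilde{E}$ that pulls $\widetilde{\omega}$ back to $0$ is inseparable, so it factors through the $p$-power Frobenius map $\Fr \colon \widetilde{E} \ra \widetilde{E}^{(p)}$, which has degree $p$ \cite[Prop. II.2.11, Cor. II.2.12, Prop. II.4.2]{SilvermanI}.
\item[(R4)] In characteristic other than $2$ and $3$, an elliptic curve has $6$ geometric automorphisms if $j = 0$, has $4$ if $j = 1728$, and has $2$ otherwise \cite[Thm. III.10.1]{SilvermanI}.
\end{itemize}

\section{Surjectivity of the Reduced Galois Representation}

\begin{prop}
\label{FROB}
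Let $E_{/K(\ff)}$ be an $\OO$-CM elliptic curve, and let $L/K$ be a finite Galois extension containing $K(\ff)(E[N])$. The following holds for all sufficiently large primes $p$. If $\pi \in \OO$ has norm $p$, and $\sigma \in \Aut(L/K)$ is the Frobenius element at a prime $\PP$ of $L$ containing $\pi$, then $\sigma$ fixes $K(\ff)$ pointwise and $\overline{\rho_N}(\sigma)$ is the class of $\pi$.
\end{prop}
\begin{proof}
Fix an equation $y^2 = x^3 + a_4 x + a_6$ for $E$ over $K(\ff)$, and put $j = j(E)$. Let $J \subset L$ be the finite set consisting of $0$, $1728$ and the conjugates of $j$ over $K$. If $p$ is large, then $p \nmid 6N$, $p$ is unramified in $L$, the equation has good reduction at $\PP$, and the elements of $J$ are $\PP$-integral with distinct reductions. Since $\OO_K/\pi\OO_K = \F_p$, the automorphism $\sigma$ induces the $p$th power map on the residue field of $\PP$.

The endomorphism $\widetilde{\pi}$ has degree $p$, and it pulls $\widetilde{\omega}$ back to $0$ because $\pi \in \PP$. By (R3),
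\[ \widetilde{\pi} = \epsilon \circ \Fr \quad \text{for an isomorphism } \epsilon \colon \widetilde{E}^{(p)} \ra \widetilde{E}. \]
Comparing $j$-invariants gives $j \equiv j^p \equiv \sigma(j) \pmod{\PP}$. Both $j$ and $\sigma(j)$ lie in $J$, so they are equal, and $\sigma$ fixes $K(j) = K(\ff)$ pointwise.

In particular $\sigma$ fixes $a_4$ and $a_6$, so $\widetilde{E}^{(p)} = \widetilde{E}$ and $\epsilon \in \Aut \widetilde{E}$. Since $0,1728 \in J$, (R4) shows that $\Aut E$ and $\Aut \widetilde{E}$ have the same order. By (R1), we therefore have $\epsilon = \widetilde{\zeta}$ for some $\zeta \in \OO^{\times}$. For $P \in E[N]$, the points $\pi P$ and $\zeta \sigma P$ both reduce to $\epsilon(\Fr \widetilde{P})$, so they are equal by (R2). Thus $\pi = \zeta \rho_N(\sigma)$ in $C_N(\OO)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{STEV}a)]
Represent a given $u \in C_N(\OO)$ by an element $\alpha \in \OO$ that is a unit modulo $N\ff$. By Theorem \ref{DIRICHLET}, there are elements $\pi \in \alpha + N\ff\OO_K \subset \alpha + N\OO$ of arbitrarily large prime norm. By Proposition \ref{FROB}, the class of $u$ lies in the image of $\overline{\rho_N}$.
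\end{proof}

\section{Proof of the Torsion Degree Theorem}

\subsection{Cartan Orbits and Norms}

\begin{lemma}
\label{ORBIT}
Let $P = \alpha + N\OO$ have order $N$ in $\OO/N\OO$, and put $m = N/\gcd(N,\Nm \alpha)$. Then the $C_N(\OO)$-orbit of $P$ has size $\varphi(N) \psi_{\Delta}(m)$.
\end{lemma}
\begin{proof}
Since $P$ is part of a $\Z/N\Z$-basis of $\OO/N\OO$, the class of $\beta \in \OO$ lies in the cyclic group $\langle P \rangle$ iff $N \mid \det(\alpha,\beta)$. For $g = x + y\tau \in \OO$, equation (\ref{DET}) gives
\[ \det(\alpha,g\alpha) = y \Nm \alpha. \]
So $gP \in \langle P \rangle$ iff $m \mid y$. The stabilizer of $\langle P \rangle$ in $C_N(\OO)$ is therefore the preimage of $(\Z/m\Z)^{\times}$ under the surjection $C_N(\OO) \ra C_m(\OO)$. By (\ref{INDEX}), the orbit of $\langle P \rangle$ consists of $\psi_{\Delta}(m)$ cyclic groups. Since $C_N(\OO)$ contains $(\Z/N\Z)^{\times}$, the orbit of $P$ consists of all $\varphi(N)$ generators of each of them.
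\end{proof}

\begin{lemma}
\label{NORM}
For every prime $\ell$ we have $\sup \{ \ord_{\ell}(\Nm \alpha) \mid \alpha \in \OO \setminus \ell\OO \} = A_{\ell}$.
\end{lemma}
\begin{proof}
For the maximal order the supremum is $e_{\ell}$, by factorization of ideals. Indeed, if $\ell$ is inert, an element outside $\ell\OO_K$ has norm prime to $\ell$. If $\ell\OO_K = \pp^2$, the largest valuation is $1$, attained on $\pp \setminus \pp^2$. If $\ell\OO_K = \pp\overline{\pp}$ with $\pp \neq \overline{\pp}$, the elements of $\pp^n \setminus \overline{\pp}$ have norm divisible by $\ell^n$.

In general, put $k = \ord_{\ell}(\ff)$. If $\alpha = x + y\ff\tau_K \in \OO \setminus \ell\OO$, then $\ell^{k+1}$ cannot divide both $x$ and $y\ff$. Hence $\alpha = \ell^i \beta$ with $i \leq k$ and $\beta \in \OO_K \setminus \ell\OO_K$, and $\ord_{\ell}(\Nm \alpha) \leq 2k + e_{\ell}$.

Conversely, if $\beta = x + y\tau_K \in \OO_K$ and $\ell \nmid y$, then $\ff\beta = \ff x + y\tau$ lies in $\OO \setminus \ell\OO$ and has norm $\ff^2 \Nm \beta$. It remains to see that the restriction $\ell \nmid y$ does not lower the supremum $e_{\ell}$. This holds because the elements of $\OO_K \setminus \ell\OO_K$ with $\ell \mid y$ satisfy $\Nm \beta \equiv x^2 \not\equiv 0 \pmod{\ell}$.
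\end{proof}

\begin{cor}
\label{LEAST}
Every $C_N(\OO)$-orbit of points of order $N$ in $\OO/N\OO$ has size divisible by $\widetilde{T}(\OO,N)$, and some such orbit has exactly this size.
\end{cor}
\begin{proof}
The class of $\alpha$ has order $N$ iff $\alpha \notin \ell\OO$ for all $\ell \mid N$. By Lemma \ref{NORM}, the integer $m$ of Lemma \ref{ORBIT} is then a multiple of $N_0$, so $\psi_{\Delta}(N_0) \mid \psi_{\Delta}(m)$. For each $\ell^a \parallel N$, Lemma \ref{NORM} also provides $\alpha_{\ell} \in \OO \setminus \ell\OO$ with norm divisible by $\ell^{\min(a,A_{\ell})}$. Taking $\alpha \equiv \alpha_{\ell} \pmod{\ell^a\OO}$ for all $\ell \mid N$ gives $m = N_0$.
\end{proof}

\subsection{Proof of Theorem \ref{TDT}}
\mbox{} \\
Step 1: Let $E_{/K(\ff)}$ be an $\OO$-CM elliptic curve, and let $P \in E(\overline{\Q})$ have order $N$. Let $F_P$ be the fixed field of the stabilizer in $\gal_{K(\ff)}$ of the set $\OO^{\times}P$. By Theorem \ref{STEV}a), the group $\gal_{K(\ff)}$ permutes the $\OO^{\times}$-orbits in $C_N(\OO)P$ transitively, so
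\begin{equation}
\label{DEGREE}
[F_P:K(\ff)] = \frac{\# (C_N(\OO)P)}{\# (\OO^{\times}P)}.
\end{equation}
Every field $F$ as in part a) contains a field of this form. Indeed, let $E'_{/F}$ be an $\OO$-CM elliptic curve with a point $P' \in E'(F)$ of order $N$. Then $F \supset K(j(E')) = K(\ff)$. Choose $E_{/K(\ff)}$ with an isomorphism $\theta \colon E' \ra E$ over $\overline{\Q}$, and put $P = \theta P'$. For $\sigma \in \gal_F$ we have $\sigma P = (\theta^{\sigma}\theta^{-1})P \in \OO^{\times}P$, so $F \supset F_P$.

\smallskip \noindent
Step 2: Suppose $N \geq 3$ and $(\Delta,N) \neq (-3,3)$. Then $\OO^{\times}$ acts freely on points of order $N$. For if a unit $\zeta$ of prime order $q \in \{2,3\}$ fixed such a point $P$, then $qP = (1 + \zeta + \cdots + \zeta^{q-1})P = 0$, forcing $N = q = 3$ and $\Delta = -3$. So the denominator in (\ref{DEGREE}) is $w$. By Corollary \ref{LEAST}, the number $\widetilde{T}(\OO,N)/w$ equals $[F_P:K(\ff)]$ for some $P$ and divides it for every $E$ and $P$. This proves c) and, by Step 1, also a).

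For b), take $F = F_P$ of degree $T(\OO,N)$. For each $\sigma \in \gal_F$ there is a unique $\chi(\sigma) \in \OO^{\times}$ such that $\chi(\sigma)\sigma P = P$. Since $\gal_F$ commutes with $\OO^{\times}$, the map $\chi$ is a character. The image of $P$ on the twist $E^{\chi}_{/F}$ is $F$-rational.

\smallskip \noindent
Step 3: We treat the remaining cases of a) and b). For $N = 1$ there is nothing to prove. \\
$\bullet$ Suppose $N = 2$ and $w = 2$. Then $\widetilde{T}(\OO,2) \in \{1,3\}$, so $T(\OO,2) = \widetilde{T}(\OO,2)$. Also $\OO^{\times}P = \{P\}$, so $P$ is $F_P$-rational. Both assertions follow from Step 1 and Corollary \ref{LEAST}. \\
$\bullet$ Suppose $(\Delta,N)$ is $(-4,2)$, $(-3,2)$ or $(-3,3)$. Then $\widetilde{T}(\OO,N)$ is $1$, $3$ or $2$ respectively, so $T(\OO,N) = 1$ and a) is trivial. For b), use the point $(0,0)$ on $y^2 = x^3 + x$ and the points $(-1,0)$ and $(0,1)$ on $y^2 = x^3 + 1$. \qed

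\section{Applications}

\subsection{Proof of the Isogeny Torsion Theorem}
Equation (\ref{DET}) also computes the size of the rational torsion subgroup. We extend $\lambda$ and complex conjugation $\Q_{\ell}$-linearly to $K_{\ell}$.

\begin{prop}
\label{SIZE}
Let $E$ be an $\OO$-CM elliptic curve over a number field $F \supset K$, and put $S = \{\rho_{\ell^{\infty}}(\sigma) - 1 \mid \sigma \in \gal_F\}$. For $n \in \Z^+$, the following are equivalent: \\
(i) $\ell^n$ divides $\# E(F)[\tors]$. \\
(ii) $\overline{s}t \in \ell^n\OO_{\ell}$ for all $s,t \in S$.
\end{prop}
\begin{proof}
Let $I$ be the ideal of $\OO_{\ell}$ generated by $S$. The finite group $E(F)[\ell^{\infty}]$ is isomorphic to the submodule of $K_{\ell}/\OO_{\ell}$ killed by $I$. The pairing $(\alpha,\beta) \mapsto \lambda(\alpha\beta)$ on $\OO_{\ell}$ is unimodular, since its matrix in the basis $1,\tau$ is
\[ \left[ \begin{array}{cc} 0 & 1 \\ 1 & \tau + \overline{\tau} \end{array} \right]. \]
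It therefore identifies $K_{\ell}/\OO_{\ell}$ with $\Hom_{\Z_{\ell}}(\OO_{\ell},\Q_{\ell}/\Z_{\ell})$, and the submodule killed by $I$ with $\Hom_{\Z_{\ell}}(\OO_{\ell}/I,\Q_{\ell}/\Z_{\ell})$. Thus $\# E(F)[\ell^{\infty}] = [\OO_{\ell}:I]$.

This index is divisible by $\ell^n$ iff $\ell^n \mid \det(\alpha,\beta)$ for all $\alpha,\beta \in I$. By (\ref{DET}), that means $\lambda(\overline{I}I) \subset \ell^n\Z_{\ell}$. Since $\overline{I}I$ is an ideal and the pairing is unimodular, this holds iff $\overline{I}I \subset \ell^n\OO_{\ell}$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ITT}]
An $F$-rational isogeny $E \ra E'$ induces a $K_{\ell}$-linear, $\gal_F$-equivariant isomorphism of rational Tate modules. So the two curves give the same set $S \subset K_{\ell}$. Since $\OO_{\ell} \subset \OO'_{\ell}$, condition (ii) of Proposition \ref{SIZE} for $E$ implies condition (ii) for $E'$.
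\end{proof}

\subsection{The Ray Class Field of an Order}
The \textbf{$N$-ray class field of $\OO$}, which we denote by $R_N$, is the abelian extension of $K$ attached to the group of id\`eles $\C^{\times} \times \{x \in \widehat{\OO}^{\times} \mid x \equiv 1 \pmod{N\widehat{\OO}}\}$. By Artin reciprocity, a prime $\pp \nmid N\ff$ of $K$ splits completely in $R_N$ iff it has a generator in $1 + N\OO$. We have $R_1 = K(\ff)$.

\begin{proof}[Proof of Theorem \ref{STEV}b)]
In Proposition \ref{FROB}, take $L$ to contain $R_N$, and let $\sigma \in \Aut(L/K(\ff))$. By the Chebotarev density theorem, $\sigma$ is a Frobenius element above a prime $\pp$ of $K$ of arbitrarily large prime norm. Since $\pp$ splits completely in $R_1$, it has a generator in $\OO$. By Proposition \ref{FROB}, every such generator represents $\overline{\rho_N}(\sigma)$. Hence $\overline{\rho_N}(\sigma) = 1$ iff $\pp$ has a generator in $1 + N\OO$, that is, iff $\sigma$ is trivial on $R_N$.
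\end{proof}

\end{document}
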